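\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bq}{\mathbf q}
\newcommand{\hx}{{\hat x}}
\newcommand{\hy}{{\hat y}}
\newcommand{\hT}{\hat T}
\newcommand{\hM}{\hat M}
\newcommand{\eps}{\varepsilon}

\title{The two-point problem of vector and matrix optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-8ex}

\begin{abstract}
We study the two-point problem for the gauge-theoretic optimal transport of Khesin and Modin. On manifolds of dimension at least two, their non-convex distances, vector and matrix, balanced and unbalanced, are given exactly by linear Kantorovich problems. This fails in dimension one. For simply connected fibers we identify the metric completions as spaces of measures, in which minimizing geodesics always exist. We also find the sharp regularity threshold for smooth minimizers. A unique one exists whenever the endpoints are $C^1$-close, while closeness in $C^{0,\alpha}$ with $\alpha<1$, or in $W^{1,p}$ with $p<\infty$, is not enough.
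\end{abstract}

\tableofcontents

\section{Introduction}

Classical optimal transport has a Riemannian side and a convex side. The Wasserstein distance is the geodesic distance of a metric descending from the diffeomorphism group, and it is also the value of Kantorovich's linear problem. The first description gives the geodesic equations. The second is the usual tool for joining two prescribed densities by a shortest path; see Villani~\cite{Vil}.

Khesin and Modin~\cite{KM} extended the Riemannian side to vector half-densities and matrix densities by letting gauge transformations act together with diffeomorphisms. They derived geodesic equations and solved the initial value problem for a short time. Their action functionals are not convex, and they left the \emph{two-point problem} as an open question.

In this paper we supply the convex side. The idea is to regard a vector or matrix density as a \emph{measure carried by a graph} in the product of the manifold and a fiber. Admissible paths must consist of smooth graphs, and this is the source of non-convexity. In dimension at least two the constraint turns out to have no effect on the distance. It does affect whether the distance is attained.

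\subsection*{Overview of the main results}

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n$, and let $k\ge2$.

\paragraph*{Vector-valued optimal transport}
An element of $\mathrm{VHProb}$ is a half-density $\mathbf v=v\otimes\sqrt\varrho$, where $\varrho$ is a smooth positive probability density and $v\colon M\to S^{k-1}$ is smooth. The distance of \cite{KM} is
\[
\mathit{WV}^2(\mathbf v_0,\mathbf v_1)=\inf\int_0^1\!\!\int_M\big(|u|^2+\tr(aa^\top)\big)\varrho\,dt,
\qquad \dot{\mathbf v}=-L_u\mathbf v+a\mathbf v .
\]
The infimum is over smooth paths from $\mathbf v_0$ to $\mathbf v_1$, vector fields $u$, and $\mathfrak{so}(k)$-valued functions $a$. It is finite exactly when $v_0$ and $v_1$ are homotopic.

\begin{theorem}[{\bf = Theorem (\ref{thm:static}$+$\ref{thm:completion})$'$}]
Let $n\ge2$ and $k\ge3$. If $v_0$ and $v_1$ are homotopic, then
\begin{equation}\label{eq:intro}
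\mathit{WV}^2(\mathbf v_0,\mathbf v_1)=\min_\pi\int_{M\times M}\Big(d_M^2(x,y)+2\arccos^2\langle v_0(x),v_1(y)\rangle\Big)\,d\pi(x,y),
\end{equation}
where $\pi$ runs over the couplings of $\varrho_0$ and $\varrho_1$. The metric completion of every connected component of $\mathrm{VHProb}$ is the Wasserstein space over $M\times\sqrt2\,S^{k-1}$.
\end{theorem}

The unbalanced vector distance is, in the same way, a Hellinger--Kantorovich distance over $M\times S^{k-1}$ (Example~\ref{ex:HK}). For $k=2$ both formulas hold after passing to a covering (Example~\ref{ex:k2}).

\paragraph*{Matrix-valued optimal transport}
Write a matrix density as $\mathbf S=S\otimes\varrho$, where $S$ takes values in $\mathcal D_k=\{S\in\mathrm{Sym}_+(k)\mid\tr S=1\}$. Its graph measure is $(\mathrm{id},S)_*\varrho$. The distance $\mathit{WM}$ is defined by the same action, with $a\in\mathfrak{gl}(k)$ and $\dot{\mathbf S}=-L_u\mathbf S+a\mathbf S+\mathbf Sa^\top$. In the balanced case one also requires $\tr(aS)=0$. Equip $M\times\mathrm{Sym}_+(k)\ni(x,\Sigma)$ with the Riemannian metric
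\[
G=\tr\Sigma\,\Big(|dx|^2+\sum_{i,j}\frac{d\Sigma_{ij}^2}{2(\sigma_i^2+\sigma_j^2)}\Big),
\]
written in an orthonormal eigenbasis of $\Sigma$ with eigenvalues $\sigma_i$.

\begin{theorem}[{\bf = Theorem (\ref{thm:static}$+$\ref{thm:completion})$''$}]
Let $n\ge2$. The balanced distance $\mathit{WM}$ is the Wasserstein distance between the graph measures in $(M\times\mathcal D_k,G)$. The square of the unbalanced distance is the minimum of $\int d_G^2\,d\gamma$ over the homogeneous couplings $\gamma$ of the graph measures. The completions consist, respectively, of all probability measures with finite second moment and of all finite measures on $M\times\mathcal D_k$. Both are geodesic spaces.
\end{theorem}

\paragraph*{Smooth minimizers}
In all cases we write a density as $\bq=(\varrho,v)$, where the \emph{direction field} $v$ takes values in $S^{k-1}$ or $\mathcal D_k$. A \emph{minimizer} is a smooth path attaining the infimum.

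\begin{theorem}[{\bf = Theorem (\ref{thm:exist}$+$\ref{thm:nonexist})$'$}]\label{thm:intro3}
Fix $\bq_0$ in any of these settings, balanced or unbalanced.
\begin{enumerate}
\item For every $n\ge1$ there is $\eps>0$ such that each $\bq_1$ with
$\|\varrho_1-\varrho_0\|_{C^0}+\|v_1-v_0\|_{C^1}<\eps$
is joined to $\bq_0$ by a unique minimizer.
\item If $n\ge2$ and $v_0$ is not constant, there is a $C^1$-open set of endpoints that are not joined to $\bq_0$ by any minimizer. It contains a sequence $(\varrho_0,v^j)$ such that $v^j$ is bounded in $C^1$ and tends to $v_0$ in $C^{0,\alpha}$ and $W^{1,p}$ for all $\alpha<1$ and $p<\infty$.
\end{enumerate}
\end{theorem}

Thus, in the balanced vector case, the Burgers-type system of \cite[Theorem~1.1]{KM} can be solved with both endpoints prescribed, provided they are $C^1$-close. The solution obtained is globally shortest.

\medskip
{\bf Notations} As in \cite{KM}, the unbalanced counterparts of $\mathrm{VHProb}$ and $\mathrm{MProb}$ are $\mathrm{VHDens}$ and $\mathrm{MDens}$. Densities are smooth and positive, and their norms refer to the quotient by the volume form. Norms of direction fields are taken in the ambient space of vectors or matrices. The total mass of a measure $\sigma$ is $|\sigma|$, and $W_2$ is the classical Wasserstein distance.

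\medskip
{\bf Other approaches}
The right-hand side of \eqref{eq:intro} is a sphere-valued version of the $TL^2$ distance of Garc\'ia Trillos and Slep\v cev~\cite{GS}; see also \cite{Tho}. That distance is static by definition, and its completion by measures on the product was identified in \cite{GS}. What we prove is that it agrees with the dynamic distance of \cite{KM}. The role of the dimension is familiar from the approximation theorems of Shnirelman~\cite{Shn} and Brenier--Gangbo~\cite{BG}. In the unbalanced case we rely on the scalar theory of \cite{CPSV,KMV,LMS}, the cone picture of \cite{GV}, and the theory of homogeneous costs of Savar\'e and Sodini~\cite{SS}. For a different model, in which diffeomorphisms also act on the matrix indices, a link between dynamic and static formulations is posed as a problem in \cite{BMV}.

Transport between measures on submanifolds may split mass, as Gangbo and McCann~\cite{GM} showed. For nearby measures on one sphere or convex boundary, optimal maps were obtained in \cite{KW,JK}. Our regularity argument follows the perturbation scheme of Caffarelli~\cite{Caf} and De Philippis--Figalli~\cite{DF}. The results of this type in \cite{CF,DF,OPR} require control of the cost in $C^2$, or of its mixed derivative in a H\"older norm. Closeness of $v_1$ to $v_0$ in $C^1$ gives neither, so we prove the estimate that we need. The obstruction in Theorem~\ref{thm:intro3}(2) rests on the infinitesimal monotonicity of optimal plans, cf.~\cite{KMc}.

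\medskip
{\bf Organization of the paper}
Section~\ref{sec:particles} puts all the models in one Lagrangian form. Section~\ref{sec:static} treats the Kantorovich formula, the completion, and the circle. Sections~\ref{sec:exist} and~\ref{sec:nonexist} deal with existence and non-existence of minimizers, and Section~\ref{sec:further} lists what remains open. The Monge--Amp\`ere estimate is proved in Appendix~\ref{app}.

\section{Gauge transport and particle spaces}\label{sec:particles}

\subsection{Elimination of the gauge field}

We treat five models from \cite{KM} at once. Four are $\mathrm{VHProb}$, $\mathrm{VHDens}$ (where $a\in\mathfrak{so}(k)\oplus\R I$), $\mathrm{MProb}$ and $\mathrm{MDens}$, all with $\|a\|^2=\tr(aa^\top)$. The fifth is $\mathrm{MDens}$ with Vialard's \emph{alternative metric} $\|a\|^2=\tr(aSa^\top)$, see \cite[Appendix~B]{KM}. The action is always $\int_0^1\!\int_M(|u|^2+\|a\|^2)\varrho\,dt$.

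Let $F$ be the fiber, $S^{k-1}$ or $\mathcal D_k$. In terms of $(\varrho,v)$ the constraint reads
\[
\dot\varrho+L_u\varrho=\tau\varrho,\qquad \dot v+dv(u)=\xi .
\]
For vectors, $\tau=2\langle av,v\rangle$ and $\xi=av-\tau v/2$. For matrices, $\tau=2\tr(aS)$ and $\xi=aS+Sa^\top-\tau S$. The linear map $a\mapsto(\xi,\tau)$ is onto $T_vF\oplus\R$ in the unbalanced models and onto $T_vF\oplus0$ in the balanced ones. Hence each pair in its range has a unique preimage of least norm, which depends smoothly on all data. Call its squared norm $h(\xi,\tau)$.

For vectors this preimage is $\frac\tau2I+\xi v^\top-v\xi^\top$. For matrices, in an eigenbasis of $S$ with eigenvalues $s_i$, the problem splits into the scalar constraints $a_{ij}s_j+a_{ji}s_i=(\xi+\tau S)_{ij}$. So in the vector, matrix and alternative cases, respectively, $h(\xi,\tau)$ equals
\begin{equation}\label{eq:h}
2|\xi|^2+\frac k4\tau^2,\qquad
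\sum_{i,j}\frac{(\xi+\tau S)_{ij}^2}{2(s_i^2+s_j^2)},\qquad
\sum_{i,j}\frac{\xi_{ij}^2}{2(s_i+s_j)}+\frac{\tau^2}4 .
\end{equation}
To a particle with position $x\in M$, direction $f\in F$ and mass $m$ we attach the metric
\begin{equation}\label{eq:G}
G=m\big(|dx|^2+h(df,dm/m)\big).
\end{equation}

\subsection{Particle spaces and flows}

\begin{definition}
Let $F$ be a connected manifold and $Y=M\times F$. Let $R=\{1\}$ (the balanced case) or $R=(0,\infty)$ (the unbalanced case). A \emph{particle space} is $Z=Y\times R\ni(y,m)$ with a Riemannian metric $G$ satisfying the following conditions, where $g_Y$ is the restriction of $G$ to $\{m=1\}$.
\begin{enumerate}
\item Closed balls in the completion $\bar Y$ of $(Y,g_Y)$ are compact.
\item In the unbalanced case, the scaling $m\mapsto sm$ multiplies $G$ by $s$, and $G$ is uniformly equivalent to the cone metric $m\,g_Y+dm^2/(4m)$.
\end{enumerate}
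\end{definition}

In the unbalanced case we therefore have
\begin{equation}\label{eq:cone}
d_Z^2\big((y,m),(y',m')\big)\asymp m+m'-2\sqrt{mm'}\cos\min\{d_Y(y,y'),\pi\}\ \ge\ (\sqrt m-\sqrt{m'})^2,
\end{equation}
and the completion $\bar Z$ is $\bar Y\times R$ together with one apex $o$ of mass zero. In the balanced case $\bar Z=\bar Y$, and all scalings and $m$-derivatives below are to be omitted.

\begin{lemma}
In each of the five models, \eqref{eq:G} defines a particle space.
\end{lemma}

\begin{proof}
This is clear for vectors. For the alternative metric, $h(\cdot,0)$ is the Bures metric on $\mathcal D_k$. Its distance is $\arccos\tr(S^{1/2}S'S^{1/2})^{1/2}$, and its completion is the compact set of positive semidefinite matrices of unit trace~\cite{BZ}.

For the middle form in \eqref{eq:h}, the diagonal terms give $h(\xi,0)\ge\frac1{4k}\big(d\log\det(\xi)\big)^2$. As $\log\det$ is proper on $\mathcal D_k$, the metric $g_Y$ is complete. Moreover $\tau^2\le4h(\xi,\tau)$ because $\tr S^2\le1$, and $h(0,\tau)=k\tau^2/4$. The triangle inequality for $\sqrt h$ then gives $h(\xi,\tau)\asymp h(\xi,0)+\tau^2$.
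\end{proof}

\begin{definition}
A \emph{flow} from $v_0$ to $v_1$ is a smooth map $\Xi=(\varphi,f,\lambda)\colon[0,1]\times M\to Z$ such that every $\varphi_t$ is a diffeomorphism, $\Xi_0(x)=(x,v_0(x),1)$, and $f_1=v_1\circ\varphi_1$. It \emph{carries} a measure $\sigma$ on $M$ to $(\varphi_1)_*(\lambda_1\sigma)$. We set
\[
\mathcal E_\Xi(x)=\int_0^1|\partial_t\Xi_t(x)|_G^2\,dt,\qquad
W^2(\bq_0,\bq_1)=\inf_\Xi\int_M\mathcal E_\Xi\,\varrho_0,
\]
where the infimum is over flows from $v_0$ to $v_1$ that carry $\varrho_0$ to $\varrho_1$.
\end{definition}

Reversing and concatenating flows, with the time parameter flattened at the junction, shows that $W$ is symmetric and satisfies the triangle inequality.

\begin{lemma}
In each of the five models, $W$ is the distance $\mathit{WV}$ or $\mathit{WM}$, and minimizing flows correspond bijectively to minimizers.
\end{lemma}

\begin{proof}
Given an admissible path, let $\varphi_t$ integrate $u$, put $f_t=v_t\circ\varphi_t$, and solve $\dot\lambda=(\tau\circ\varphi)\lambda$ with $\lambda_0=1$. Then $\varrho_t=(\varphi_t)_*(\lambda_t\varrho_0)$, and
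\[
\int_M\mathcal E_\Xi\,\varrho_0=\int_0^1\!\!\int_M\big(|u|^2+h(\xi,\tau)\big)\varrho_t\,dt .
\]
This is at most the action, with equality exactly when $a$ is the preimage of least norm. Conversely, a flow determines $u,\varrho,v,\xi,\tau$ by the same formulas, and hence this preimage.
\end{proof}

We write $\hM=M\times R\ni\hx=(x,m)$. A direction field $v_i$ defines an embedding
\[
X_i\colon\hM\to Z,\qquad X_i(x,m)=(x,v_i(x),m).
\]

\begin{remark}\label{rem:geodesics}
In the minimizers constructed below, every particle follows a geodesic of $G$. For $\mathrm{VHProb}$ this gives $\dot u+\nabla_uu=0$ and $\dot a+\nabla_ua=0$, as in \cite{KM}. For $\mathrm{MDens}$ with $\|a\|^2=\tr(aa^\top)$, the Hamiltonian of $G$ is $(|p|^2+4|P\Sigma|^2)/(2\tr\Sigma)$. Here $\Sigma=mS$, $p=mu^\flat$, and $2P\Sigma=ma$ with $P$ symmetric. Put $e=|u|^2+\|a\|^2$. Then $\dot P=\frac e2I-Pa-a^\top P$, which yields
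\[
\dot u+\nabla_uu=-\tau u,\qquad \dot a+\nabla_ua=[a,a^\top]+eS-\tau a .
\]
For $\mathrm{MProb}$ the right-hand sides are $0$ and $[a,a^\top]+\beta S$, with a scalar multiplier $\beta$. These equations differ from those printed in \cite[Section~5]{KM} in the sign of $\tau$, the commutator, and the multiplier term. Our proofs use neither version.
\end{remark}

\section{Kantorovich formulation of the distances}\label{sec:static}

\subsection{The static problem}

Following \cite{LMS,SS}, a \emph{homogeneous coupling} of measures $\nu_0,\nu_1$ on $\bar Y$ is a finite measure $\gamma$ on $\bar Z\times\bar Z$ with $(y_i)_*(m_i\gamma)=\nu_i$ for $i=0,1$. Here $(y_i,m_i)$ are the coordinates on the two factors. Set
\[
K^2(\nu_0,\nu_1)=\min_\gamma\int d_Z^2(z_0,z_1)\,d\gamma .
\]
In the balanced case, let $\mathcal M(\bar Y)$ be the set of probability measures with finite second moment. Then $K=W_2$. In the unbalanced case, let $\mathcal M(\bar Y)$ be the set of all finite measures. We use two known facts.
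\begin{itemize}
\item If a continuous cost on the cone is the square of a distance and is $1$-homogeneous in the masses, then optimal homogeneous couplings exist, and the square root of the optimal value is a distance~\cite{SS}. The moment condition required there is automatic, since $d_Z^2(z,o)\asymp m$.
\item For the cone metric, $K$ is the Hellinger--Kantorovich distance $\mathit{HK}$. Over a complete separable base it is complete and metrizes weak convergence~\cite[Section~7]{LMS}.
\end{itemize}
By \eqref{eq:cone}, $K\asymp\mathit{HK}$ in the unbalanced case. So $(\mathcal M(\bar Y),K)$ is always a complete metric space. The \emph{graph measure} of $\bq=(\varrho,v)$ is $\nu_\bq=(\mathrm{id},v)_*\varrho$.

\begin{theorem}\label{thm:static}
Let $n\ge2$ and let $F$ be simply connected. If $v_0$ and $v_1$ are homotopic, then
\[
W(\bq_0,\bq_1)=K(\nu_{\bq_0},\nu_{\bq_1}).
\]
\end{theorem}

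The theorem applies directly to all matrix models, and to both vector models when $k\ge3$. To prove it we prescribe a flow on finitely many particles, and only afterwards concentrate the mass on them. The behavior of the flow elsewhere then costs nothing.

For nonzero measures on $M$ put
\[
\Delta(\varrho,\sigma)=\Big|\sqrt{|\varrho|}-\sqrt{|\sigma|}\Big|+\sqrt{|\varrho|}\;W_2\big(\varrho/|\varrho|,\sigma/|\sigma|\big).
\]
This function is weakly continuous and vanishes on the diagonal.

\begin{lemma}\label{lem:concentrate}
Let a flow $\Xi$ from $v_0$ to $v_1$ carry a nonzero finite measure $\sigma$ (of unit mass in the balanced case) to $\sigma'$. Then
\[
W(\bq_0,\bq_1)\le\Big(\int\mathcal E_\Xi\,d\sigma\Big)^{1/2}+C\Delta(\varrho_0,\sigma)+C\Delta(\varrho_1,\sigma'),
\]
where $C$ depends on $v_0$ and $v_1$, but not on $\Xi$ or $\sigma$.
\end{lemma}

\begin{proof}
For smooth positive probability densities on a closed manifold, $W_2^2$ is the infimum of $\iint|u|^2\varrho\,dt$ over smooth positive solutions of the continuity equation~\cite{OW}. Use the corresponding flows $(\varphi_t,v\circ\varphi_t,1)$, followed by $(\mathrm{id},v,(1-t+ts)^2)$ to adjust the mass. This gives $W((\varrho,v),(\sigma,v))\le C_v\Delta(\varrho,\sigma)$ for smooth positive $\sigma$. For such $\sigma$ the lemma follows from the triangle inequality. For fixed $\Xi$ its right-hand side is weakly continuous in $\sigma$, so it holds for all $\sigma$.
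\end{proof}

When $v_1$ is uniformly close to $v_0$, let $v_t$ be the nearest-point projection to $F$ of $(1-t)v_0+tv_1$. Changing the density first and then using the flow $(\mathrm{id},v_t,1)$, we obtain in all five models
\begin{equation}\label{eq:small}
W(\bq_0,\bq_1)\to0\quad\text{as}\quad\|\varrho_1-\varrho_0\|_{C^0}+\|v_1-v_0\|_{C^0}\to0 .
\end{equation}

\begin{lemma}\label{lem:extend}
Let $F$ be simply connected and let $v_0,v_1$ be homotopic. Let $z_i=(x_i,f_i,m_i)\colon[0,1]\to Z$ be finitely many smooth curves with $m_i(0)=1$, $z_i(0)\in X_0(\hM)$ and $z_i(1)\in X_1(\hM)$. Suppose that for each $t$ the points $x_i(t)$ are distinct. Then some flow from $v_0$ to $v_1$ satisfies $\Xi_t(x_i(0))=z_i(t)$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
Choose a smooth time-dependent vector field with $u(t,x_i(t))=\dot x_i(t)$, and let $\varphi_t$ integrate it. Put $\log\lambda_t=\sum_i\chi_i\log m_i(t)$, where the $\chi_i$ are smooth and $\chi_i(x_j(0))=\delta_{ij}$.

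The component $f$ is prescribed on the set
\[
\big(\{0,1\}\times M\big)\cup\bigcup_i\big([0,1]\times\{x_i(0)\}\big).
\]
There is a homotopy from $v_0$ to $v_1\circ\varphi_1$. Its track at $x_i(0)$ has the same ends as the curve $f_i$, so the two are homotopic with fixed ends, because $\pi_1(F)=0$. By the homotopy extension property, the prescribed map extends continuously to $[0,1]\times M$. It also has smooth local extensions: near $(0,x_i(0))$ take $v_0(x)+f_i(t)-f_i(0)$ in a chart of $F$, and similarly at $t=1$. The relative Whitney approximation theorem now gives a smooth extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
If $\Xi$ carries $\varrho_0$ to $\varrho_1$, then $(\Xi_0,\Xi_1)_*\varrho_0$ is a homogeneous coupling of the graph measures, and $d_Z^2(\Xi_0,\Xi_1)\le\mathcal E_\Xi$. Hence $K\le W$.

Conversely, let $\gamma$ be optimal. It has finite second moments and is concentrated on the closure of $X_0(\hM)\times X_1(\hM)$. We can therefore approximate it in $W_2$ by finite sums
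\[
\gamma'=\sum_{i=1}^Nc_i\,\delta_{(X_0(x_i,m_i),\,X_1(x_i',m_i'))}
\]
of the same total mass, with the $x_i$ distinct and the $x_i'$ distinct. The functions $d_Z^2$ and $m\phi(x)$, for $\phi\in C(M)$, are continuous and grow at most quadratically. So, given $\eps>0$, we may assume that $\int d_Z^2\,d\gamma'<K^2+\eps$ and that
\[
\sigma=\sum c_im_i\delta_{x_i},\qquad\sigma'=\sum c_im_i'\delta_{x_i'}
\qquad\text{satisfy}\qquad\Delta(\varrho_0,\sigma)+\Delta(\varrho_1,\sigma')<\eps .
\]
Replacing $(c_i,m_i,m_i')$ by $(c_im_i,1,m_i'/m_i)$ changes none of these quantities, so let $m_i=1$.

Join the two points of each atom by a smooth curve $z_i$ in $Z$, so that $\sum c_i\int|\dot z_i|_G^2\,dt<K^2+\eps$. The projections to $M$ form a curve in $M^N$ whose ends lie off the diagonals $\{x_i=x_j\}$. These diagonals have codimension $n\ge2$. A $C^1$-small perturbation with the same ends therefore misses them and keeps the strict inequality.

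Lemma~\ref{lem:extend} gives a flow with these trajectories, and it carries $\sigma$ to $\sigma'$. By Lemma~\ref{lem:concentrate}, $W\le(K^2+\eps)^{1/2}+C\eps$. Let $\eps\to0$.
\end{proof}

\begin{example}\label{ex:HK}
For $\mathrm{VHProb}$ the theorem is formula \eqref{eq:intro}. For $\mathrm{VHDens}$, the metric \eqref{eq:G} is $k$ times the cone metric over $(Y,g_Y/k)$. So for $n\ge2$ and $k\ge3$,
\[
\mathit{WV}(\mathbf v_0,\mathbf v_1)=\sqrt k\,\mathit{HK}(\nu_{\bq_0},\nu_{\bq_1})
\quad\text{for the ground distance}\quad
d^2=\tfrac1k\big(d_M^2+2\arccos^2\langle v,v'\rangle\big).
\]
For $n\ge2$ the distance of the alternative matrix metric is $\mathit{HK}(\nu_{\bq_0},\nu_{\bq_1})$, with
$d^2=d_M^2+\arccos^2\tr(S^{1/2}S'S^{1/2})^{1/2}$.
\end{example}

\begin{example}\label{ex:k2}
In the vector models with $k=2$ the fiber $S^1\subset\mathbb C$ is not simply connected. A field homotopic to $v_0$ has the form $v_1=e^{i\theta_1}v_0$ with $\theta_1\colon M\to\R$. Pull $G$ back by the covering $(x,\theta,m)\mapsto(x,e^{i\theta}v_0(x),m)$. This gives a particle space with fiber $\R$ and
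\[
g_Y=|dx|^2+2(d\theta-iv_0^{-1}dv_0)^2 .
\]
Flows from $v_0$ to $v_1$ are exactly the projections of flows from $0$ to $\theta_1+2\pi l$ with $l\in\mathbb Z$. Hence, for $n\ge2$, in both the balanced and unbalanced case,
\[
\mathit{WV}(\mathbf v_0,\mathbf v_1)=\inf_{l\in\mathbb Z}K\big(\nu_{(\varrho_0,0)},\nu_{(\varrho_1,\theta_1+2\pi l)}\big).
\]
\end{example}

\subsection{Metric completion and generalized geodesics}

\begin{theorem}\label{thm:completion}
Let $n\ge2$ and let $F$ be simply connected. For each homotopy class of direction fields, the map $\bq\mapsto\nu_\bq$ identifies the $W$-completion of the densities in that class with $(\mathcal M(\bar Y),K)$. Any two points of this space are joined by a minimizing geodesic.
\end{theorem}

\begin{proof}
The map is isometric by Theorem~\ref{thm:static}, and its target is complete. Finite sums $\sum c_i\delta_{(x_i,f_i)}$ with $f_i\in F$ and distinct $x_i$ are dense in the target. Since $F$ is connected, the given class contains a smooth $v$ with $v(x_i)=f_i$. If $\varrho\to\sum c_i\delta_{x_i}$ weakly, then $\nu_{(\varrho,v)}$ converges to the given sum. So the image is dense.

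Next, $\bar Z$ is a geodesic space. In the balanced case this is the Hopf--Rinow theorem for length spaces. In the unbalanced case, a closed ball about $z$ of radius $r<d_Z(z,o)$ is compact. Indeed, fix $r'\in(r,d_Z(z,o))$. Curves from $z$ of length at most $r'$ keep $m$ bounded away from $0$ and $\infty$, so they project to curves of bounded length in $\bar Y$. Now take a minimizing sequence of curves from $z$ to $z'$, parametrized with constant speed on $[0,d_Z(z,z')]$. At every time $s\ne d_Z(z,o)$ their values eventually lie in such a compact ball about $z$ or about $z'$. By the Arzel\`a--Ascoli argument and completeness, a subsequence converges to a minimizing geodesic.

Finally, let $\gamma$ be optimal for $\nu_0,\nu_1$. Choose $\gamma$-measurably a minimizing geodesic $(y_t,m_t)$ between $z_0$ and $z_1$. The measures $\nu_t=(y_t)_*(m_t\gamma)$ satisfy $K(\nu_s,\nu_t)\le|t-s|K(\nu_0,\nu_1)$, so they form a minimizing geodesic.
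\end{proof}

\subsection{Transport on the circle}

In dimension one particles cannot pass each other, and the answer changes.

\begin{proposition}\label{prop:circle}
Let $M=\R/L\mathbb Z$.
\begin{enumerate}
\item In $\mathrm{MProb}$, and in $\mathrm{VHProb}$ with $k\ge3$,
\[
W^2(\bq_0,\bq_1)=\min_T\int_0^L\Big(|T(x)-x|^2+d_F^2\big(v_0(x),v_1(T(x))\big)\Big)\varrho_0 .
\]
Here $d_F$ is the distance of $h(\cdot,0)$, and $T$ runs over the one-parameter family of increasing lifts to $\R$ of diffeomorphisms pushing $\varrho_0$ to $\varrho_1$.
\item In each of the five models there is a sequence of pairs, with null-homotopic direction fields, along which $K\to0$ while $\liminf W>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The lower bound follows by lifting $\varphi_t$ to $\R$. For the upper bound, fix $T$ and approximate $\varrho_0$ by $\sum c_i\delta_{x_i}$. The curves $(1-t)x_i+tT(x_i)$ never meet in $M$. Combine them with minimizing geodesics in $F$, and apply Lemmas~\ref{lem:extend} and~\ref{lem:concentrate}. The integral is continuous and coercive in the parameter $T(0)$, so the minimum is attained.

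(2) Use a coordinate of period $1$, and let $\ell\colon\R/\mathbb Z\to F$ be a smooth nonconstant contractible loop. Take $\varrho_0=\varrho_1=dx$, $v_0(x)=\ell(Nx)$ and $v_1(x)=\ell(2Nx)$. As $N\to\infty$, both graph measures converge weakly to $dx\otimes\ell_*dx$ within a compact set. Hence $K\to0$.

Suppose $W\to0$ along a subsequence. For almost optimal flows, $T=\varphi_1$ satisfies $\lambda_1=T'$, and the mean of $d_Z^2(\Xi_0,\Xi_1)$ tends to zero. Choose the interval $[j/N,(j+1)/N]$ on which the mean is smallest, and put $\Theta(s)=NT((j+s)/N)$. By \eqref{eq:cone}, $\sqrt{\Theta'}\to1$ in $L^2(0,1)$. So, modulo integers and along a subsequence, $\Theta(s)\to s+b$ uniformly. Using \eqref{eq:cone} again we get $\ell(s)=\ell(2s+2b)$ for all $s$. This is impossible, since the second loop is twice as long as the first.
\end{proof}

\section{Existence of smooth minimizers}\label{sec:exist}

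\begin{theorem}\label{thm:exist}
Let $n\ge1$. In each of the five models, for every $\bq_0$ there is $\eps>0$ with the following property. If
\begin{equation}\label{eq:close}
\|\varrho_1-\varrho_0\|_{C^0}+\|v_1-v_0\|_{C^1}<\eps,
\end{equation}
then exactly one flow attains $W(\bq_0,\bq_1)$. Its trajectories are minimizing geodesics of $G$.
\end{theorem}

The proof is a continuity method for one scalar potential. In this section constants depend only on the model and on $\bq_0$, unless stated otherwise. We choose small numbers $\delta$, $\kappa$, $\eps$, in this order.

\subsection{Potentials and transport maps}

Let $G_0=X_0^*G$, and define on $\hM\times\hM$ the cost
\[
c(\hx,\hy)=\tfrac12d_Z^2(X_0\hx,X_1\hy).
\]
It is homogeneous of degree one in the masses and smooth near the diagonal. Its derivatives in $\hx$ alone involve no derivatives of $v_1$, and $c_{\hx\hy}$ involves only first derivatives. If $v_1=v_0$ and $\hy=\hx$, then $c_\hx=0$ and $c_{\hx\hx}=-c_{\hx\hy}=G_0$. So, for $\hx=(x,1)$ and in a fixed finite atlas,
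\begin{equation}\label{eq:near}
c_{\hx\hx}=G_0+O(\eps+|\hy-\hx|),\qquad -c_{\hx\hy}=G_0+O(\eps+|\hy-\hx|).
\end{equation}
By the inverse function theorem, $\hy\mapsto-c_\hx(\hx,\hy)$ is injective on the $\delta$-ball about $\hx$, and its image contains all covectors $P$ with $|P|\le\kappa$. The inverse $\hy=\mathcal Y(x,P)$ is smooth, has uniformly bounded first derivatives, and satisfies $|\hy-\hx|\le C(\eps+|P|)$.

For $\psi\in C^2(M)$ put $\Psi(x,m)=m\psi(x)$. We normalize the $C^1$ norm so that it dominates $|\psi|$ and $|d\Psi(x,1)|$. If $\|\psi\|_{C^1}<\kappa$, define
\[
(T(x),\lambda(x))=\mathcal Y\big(x,d\Psi(x,1)\big),\qquad \hT(x,m)=(T(x),m\lambda(x)).
\]
By homogeneity $d\Psi(\hx)+c_\hx(\hx,\hT\hx)=0$ on all of $\hM$. Differentiating gives
\begin{equation}\label{eq:H}
H:=D^2\Psi+c_{\hx\hx}=-c_{\hx\hy}\,D\hT .
\end{equation}
The form $H$ is the Hessian of $\Psi+c(\cdot,\hT\hx)$ at its critical point $\hx$, so it does not depend on the chart.

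We call $\psi$ \emph{admissible} if $\|\psi\|_{C^1}<\kappa$ and $H>0$. In that case $T$ is a local diffeomorphism homotopic to the identity, so $T$ and $\hT$ are diffeomorphisms. We call $\psi$ a \emph{solution} if it is smooth and admissible, and $T_*(\lambda\varrho_0)=\varrho_1$. In the balanced case we also require $\int\psi\varrho_0=0$.

\begin{lemma}\label{lem:calibrate}
If a solution exists, then there is a unique minimizing flow. It moves each point $X_0(x,1)$ along the short geodesic to $X_1\hT(x,1)$.
\end{lemma}

\begin{proof}
\emph{A lower bound for all flows.} Fix $\hy=(y,1)$ and minimize $\Phi(\hx)=\Psi(\hx)+c(\hx,\hy)$ over $\hM$. By \eqref{eq:cone} we have $m\le2+Cc$, so $\Phi\ge c/2-2\kappa$. On the other hand $\Phi(\hy)\le\kappa+C\eps^2$. Hence the minimum is attained, and only at points with $c\le C(\kappa+\eps^2)$. Such points are close to $\hy$, so they are critical points of a smooth function. The injectivity above gives $\hy=\hT\hx$. Thus the only minimum point is $\hT^{-1}\hy$.

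Denote the minimum value by $\psi_1(y)$. By homogeneity,
\[
c\big((x,1),(y,m)\big)\ge m\psi_1(y)-\psi(x),
\]
with equality exactly when $(y,m)=\hT(x,1)$. Every flow from $v_0$ to $v_1$ carrying $\varrho_0$ to $\varrho_1$ therefore satisfies
\[
\frac12\int\mathcal E_\Xi\,\varrho_0\ \ge\ \int c\big((x,1),(\varphi_1(x),\lambda_1(x))\big)\varrho_0\ \ge\ \int\psi_1\varrho_1-\int\psi\varrho_0 .
\]
Equality holds exactly when its trajectories are the geodesics in the statement.

\emph{These geodesics form a flow.} Let $\Gamma_t(z,z')$ be the geodesic interpolation of nearby points of $Z$. In a chart, $\partial_z\Gamma_t$ vanishes for $t=1$ and equals $(1-t)I$ for $z=z'$. Hence it is $(1-t)(I+O(|z-z'|))$. Likewise $\partial_{z'}\Gamma_t=t(I+O(|z-z'|))$.

Let $\hat\varphi_t(x,m)=(\varphi_t(x),m\lambda_t(x))$ be the projection to $\hM$ of $\Gamma_t(X_0\hx,X_1\hT\hx)$. For a vector $\xi\neq0$ at $(x,1)$ and $\xi'=D\hT\xi$, we get
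\[
D\hat\varphi_t\,\xi=(1-t)\xi+t\xi'+O(\kappa+\eps)\big((1-t)|\xi|+t|\xi'|\big).
\]
If this vanished for some $t\in(0,1)$, then $\xi'$ would be a negative multiple of $\xi+O(\kappa+\eps)|\xi|$. By \eqref{eq:near} and \eqref{eq:H} we would have $H(\xi,\xi)=-c_{\hx\hy}(\xi,\xi')<0$, contradicting admissibility. So each $\varphi_t$ is a local diffeomorphism homotopic to the identity, and hence a diffeomorphism.
\end{proof}

\subsection{A priori estimates}

We eliminate the $m$-direction from \eqref{eq:H}. At $m=1$ one has $H_{xx}=D^2\psi+c_{xx}$, $H_{xm}=D\psi+c_{xm}$ and $H_{mm}=c_{mm}>0$. Let $\rho_i$ represent $\varrho_i$ in the chart. The condition $T_*(\lambda\varrho_0)=\varrho_1$ means that $\det D\hT=\lambda^2\rho_0/\rho_1(T)$. Taking the Schur complement of $H_{mm}$, we see that a solution satisfies
\begin{equation}\label{eq:MA}
\det\big(D^2\psi+A(x,\psi,D\psi)\big)=J(x,\psi,D\psi),\qquad D^2\psi+A>0,
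\end{equation}
where
\[
A=c_{xx}-\frac{(D\psi+c_{xm})^{\otimes2}}{c_{mm}},\qquad
J=\frac{\det(-c_{\hx\hy})}{c_{mm}}\cdot\frac{\lambda^2\rho_0}{\rho_1(T)}
\]
are evaluated at $\hy=(T,\lambda)=\mathcal Y(x,d\Psi)$. In the balanced case $A=c_{xx}$, and $c_{mm}$ and $\lambda$ are replaced by $1$ in $J$. The functions $A$ and $J$ are smooth. By \eqref{eq:close}, \eqref{eq:near} and the bounds on $\mathcal Y$, they have the following properties.
\begin{itemize}
\item[(a)] $C^{-1}I\le A\le CI$, and $A$ has Lipschitz constant at most $C$.
\item[(b)] $|J/\det A-1|\le C(\eps+|\psi|+|D\psi|)$.
\item[(c)] The Lipschitz constant of $J$ is bounded in terms of $\|v_1\|_{C^2}+\|\varrho_1\|_{C^1}$.
\end{itemize}
The constant in (c) may be large. The point is that it does not enter the choice of $\eps$.

\begin{lemma}\label{lem:apriori}
If $\eps$ is small enough, every solution satisfies $\|\psi\|_{C^1}\le\kappa/2$. Moreover, for some $\alpha=\alpha(n)\in(0,1)$, the norm $\|\psi\|_{C^{2,\alpha}}$ is bounded in terms of $\|v_1\|_{C^2}+\|\varrho_1\|_{C^1}$.
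\end{lemma}

\begin{proof}
At $m=1$ we have $|d\Psi|=|c_\hx|\le Cd_Z(X_0\hx,X_1\hT\hx)$. By Lemma~\ref{lem:calibrate}, and the Poincar\'e inequality in the balanced case, $\|\psi\|_{H^1}\le CW(\bq_0,\bq_1)$. This tends to zero with $\eps$ by \eqref{eq:small}. Since $\psi$ is uniformly Lipschitz, $\|\psi\|_{C^0}\to0$. Since $D^2\psi\ge-CI$, also
\begin{equation}\label{eq:C1}
\|\psi\|_{C^1}\to0\quad\text{as }\eps\to0,
\end{equation}
uniformly over all endpoints and all solutions.

Fix a point $x_0$, and let $A_*,J_*$ be the values of $A,J$ along $\psi$ at $x_0$. Put $\beta=(\det A_*/J_*)^{1/(2n)}$ and $N=\beta A_*^{-1/2}$. For small $r>0$ and $|x|<1$ set
\[
w(x)=r^{-2}\psi(x_0+rNx)+\tfrac12\beta^2|x|^2,\qquad E(x)=N(A-A_*)N,\qquad b(x)=J/J_*,
\]
where $A$ and $J$ are evaluated along $\psi$ at $x_0+rNx$. Then $D^2w+E>0$ and $\det(D^2w+E)=b$.

Let $\omega(x)=|x|+|Dw(x)-Dw(0)|$. The $1$-jets of $\psi$ at $x_0+rNx$ and at $x_0$ differ by at most $Cr\omega(x)$, and also by at most $C(r+\|\psi\|_{C^1})$. So (a)--(c) give
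\begin{gather*}
\big|w-\tfrac12|x|^2\big|\le C(r^{-2}\|\psi\|_{C^1}+\eps),\qquad \|E\|+|b-1|\le C(r+\eps+\|\psi\|_{C^1}),\\
\|E\|\le Cr\omega,\qquad |b-1|\le\Lambda\omega,
\end{gather*}
where only $\Lambda$ depends on the higher norms of $\bq_1$. Choose $r$ small, and then $\eps$ small using \eqref{eq:C1}. Lemma~\ref{lem:MA} now applies at every $x_0$. Thus on every small ball of radius $s$, the function $\psi$ is within $C_\Lambda s^{2+\alpha}$ of a quadratic polynomial. By Campanato's characterization of H\"older spaces, this is the required bound.
\end{proof}

\subsection{The continuity method}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\varrho_s=(1-s)\varrho_0+s\varrho_1$, and let $v_s$ be the projection to $F$ of $(1-s)v_0+sv_1$. The endpoints $\bq_s$ satisfy \eqref{eq:close} with $C\eps$ in place of $\eps$, and their higher norms are bounded in $s$. After decreasing $\eps$, the preceding lemmas apply to all of them. By Lemma~\ref{lem:calibrate} it suffices to show that the set of $s\in[0,1]$ for which a solution exists is nonempty, closed and open.

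For $s=0$ take $\psi=0$. Closedness follows from Lemma~\ref{lem:apriori}. Indeed, a $C^2$ limit of solutions lies in $C^{2,\alpha}$ and has $\|\psi\|_{C^1}\le\kappa/2$. It has $D^2\psi+A\ge0$ with determinant $J>0$, so it is admissible. It is smooth by Schauder theory for \eqref{eq:MA}.

For openness consider $\mathcal F(s,\psi)=\lambda^{-1}T^*\varrho_s-\varrho_0$. This is a smooth map from admissible $\psi\in C^{2,\alpha}$ to $n$-forms of class $C^{0,\alpha}$. In the balanced case we restrict to zero mean on both sides. For any function $g$ on $M$, with $\hat g=mg$, we have
\[
\int\hat g(\hT(x,1))\,(\varrho_0+\mathcal F)=\int g\,\varrho_s .
\]
Differentiate this at a solution in the direction $\chi$. By \eqref{eq:H}, the variation of $\hT$ is
\[
(-c_{\hx\hy})^{-1}d(m\chi)=D\hT\,H^{-1}d(m\chi).
\]
Given a smooth $\phi$, choose $g$ with $\hat g\circ\hT=m\phi$. We obtain
\[
\int\phi\,D_\psi\mathcal F(\chi)=-\int H^{-1}\big(d(m\phi),d(m\chi)\big)\big|_{m=1}\,\varrho_0 .
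\]
Since $H>0$, the operator $-D_\psi\mathcal F$ is elliptic, symmetric and coercive on $H^1$ (on functions of zero mean in the balanced case). It is therefore an isomorphism of the H\"older spaces. The implicit function theorem gives admissible zeros of $\mathcal F$ for nearby $s$, and these are again smooth.
\end{proof}

\section{Non-existence below the $C^1$ threshold}\label{sec:nonexist}

The obstruction is that a Kantorovich optimal map may be forced to reverse orientation, which the end map of a flow cannot do.

\begin{theorem}\label{thm:nonexist}
Let $n\ge2$. In any of the five models, suppose that $dv_0(y_0)\ne0$. Then there are $\zeta\in T_{v_0(y_0)}F$, $\ell\in T^*_{y_0}M$ and $\delta>0$ such that no flow attains $W(\bq_0,\bq_1)$ whenever
\begin{equation}\label{eq:bad}
\|\varrho_1-\varrho_0\|_{C^0}+\|v_1-v_0\|_{C^0}+|dv_1(y_0)-dv_0(y_0)-\zeta\otimes\ell|<\delta .
\end{equation}
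\end{theorem}

This implies Theorem~\ref{thm:intro3}(2). Indeed, take coordinates centered at $y_0$ and a cutoff $\chi$ equal to $1$ near the origin. Let $v^j$ be the projection to $F$ of $v_0(x)+\chi(jx)\ell(x)\zeta$. Then $(\varrho_0,v^j)$ satisfies \eqref{eq:bad} for large $j$. The differences $v^j-v_0$ are bounded in $C^1$ and supported in shrinking balls, so they tend to zero in the stated norms.

\begin{proof}
\emph{Choice of $\zeta$ and $\ell$.} Put $\hy_0=(y_0,1)$, and choose $\xi\in T_{y_0}M$ with $\zeta:=dv_0(\xi)\ne0$. Let $dX_0\hat\zeta$ be the $G$-orthogonal projection of $\zeta$ to the tangent space of $X_0(\hM)$ at $X_0\hy_0$.

The $TM$-component of $\hat\zeta$ is nonzero. Otherwise $\hat\zeta=s\partial_m$, with $s=0$ in the balanced case. Then $\zeta-s\partial_m$ would be orthogonal to $s\partial_m$ and to $dX_0\xi=\xi+\zeta$. By \eqref{eq:G} it is also orthogonal to $\xi$. It would thus be orthogonal to itself, contradicting $\zeta\neq0$. So we can choose $\ell$ with $\ell(\hat\zeta)=-2$.

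Suppose that no $\delta$ works. Then there are endpoints $\bq^j$ for which the left side of \eqref{eq:bad} tends to zero and minimizing flows exist. Let $X^j$ and $c^j$ be the corresponding embeddings and costs, and let $\hT^j(x,m)=(\varphi_1(x),m\lambda_1(x))$ be the end maps of these flows. By \eqref{eq:small} their actions tend to zero.

We may assume that $F$ is simply connected. If $F=S^1$, pass to the covering of Example~\ref{ex:k2} and write $v^j=e^{i\theta^j}v_0$ with $\theta^j\to0$. Some trajectory has energy tending to zero, so for large $j$ the lifted flow ends at $\theta^j$ itself. It minimizes the lifted problem, and the covering is a local isometry.

\emph{The end maps are close to the identity.} Let $\vartheta=e^{-m}dm$, or $\vartheta=\delta_1$ in the balanced case. Since $\int m\,d\vartheta=1$, the measure
\[
\gamma^j=(X_0,X^j\hT^j)_*(\varrho_0\otimes\vartheta)
\]
is a homogeneous coupling of the graph measures, with cost at most $W^2(\bq_0,\bq^j)$. It is optimal by Theorem~\ref{thm:static}. In particular it is an optimal ordinary coupling of its own marginals. Its support is therefore $d_Z^2$-cyclically monotone~\cite[Theorem~5.10]{Vil}, and it contains every pair $(X_0\hx,X^j\hT^j\hx)$.

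The set $\mathcal C=X_0(\{m\le1\})$ is totally bounded, and any two of its points are joined within it by a curve of bounded length. Hence, for each $\eta>0$, there are $N$ and a finite set $\mathcal S\subset\mathcal C$ with the following property. Any two points of $\mathcal C$ are the ends of a chain $p_0,\dots,p_{N+1}$ with $p_1,\dots,p_N\in\mathcal S$ and $\sum d_Z^2(p_i,p_{i+1})\le\eta$.

The cost of $\gamma^j$ tends to zero, while its first marginal is fixed and has full support in $X_0(\hM)$. So each $(p,p)$ with $p\in\mathcal S$ is a limit of points of $\operatorname{supp}\gamma^j$. Now let $(z,z')=(X_0\hx,X^j\hT^j\hx)$ have both masses at most $1$. Then $z\in\mathcal C$, and $z'$ is within $o(1)$ of $\mathcal C$. Apply cyclical monotonicity to $(z,z')$ and to the pairs approximating $(p_i,p_i)$ along a chain between them. This gives $d_Z^2(z,z')\le\eta+o(1)$, uniformly in $(z,z')$. As $\eta$ is arbitrary, $d_Z(z,z')\to0$ uniformly.

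Let $\hx^j=(\hT^j)^{-1}\hy_0$. Apply the last conclusion to $(X_0\hx^j,X^j\hy_0)$, with both masses divided by the larger one. By \eqref{eq:cone} the mass of $\hx^j$ tends to $1$, and $\hx^j\to\hy_0$.

\emph{The contradiction.} For large $j$ the cost $c^j$ is smooth near $(\hx^j,\hy_0)$. Monotonicity for two nearby points of the graph of $\hT^j$ gives
\[
-c^j_{\hx\hy}(e,D\hT^je)\ge0\quad\text{for all }e\in T_{\hx^j}\hM .
\]
A real matrix with positive semidefinite symmetric part has no negative eigenvalue, so its determinant is nonnegative. Also $\det D\hT^j>0$ in a chart about $\hy_0$, because $\varphi_1$ is isotopic to the identity. Hence $\det(-c^j_{\hx\hy})\ge0$ at $(\hx^j,\hy_0)$. But these bilinear forms converge to
\[
(e,e')\mapsto G\big(dX_0e,\ dX_0e'+\ell(e')\zeta\big)=G_0\big(e,\ e'+\ell(e')\hat\zeta\big),
\]
whose determinant is $(1+\ell(\hat\zeta))\det G_0<0$.
\end{proof}

\begin{remark}
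In the balanced models the assumption that $v_0$ is nonconstant cannot be dropped. If $v_0$ is constant, every flow has action at least $W_2^2(\varrho_0,\varrho_1)+\int d_F^2(v_0,v_1)\varrho_1$. This bound is attained as soon as $\bq_1$ is uniformly close to $\bq_0$. One takes $\varphi_t$ from Theorem~\ref{thm:exist} for the endpoint $(\varrho_1,v_0)$ and adds short geodesics in $F$.
\end{remark}

\section{Further directions}\label{sec:further}

The results above leave the following questions open.
\begin{enumerate}
\item For the unbalanced models on the circle we have shown that the Kantorovich formula fails and that minimizers exist locally. We do not have a global formula for the distance in that case.
\item Theorem~\ref{thm:exist} is sharp with respect to the direction field. For which $v_0$ can uniform closeness of the scalar densities be weakened? One expects the answer to involve the Ma--Trudinger--Wang curvature of the cost $c$.
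\item For matrices with $\|a\|^2=\tr(aa^\top)$, the cost is the squared distance of an explicit finite-dimensional metric. Does this distance have a closed form?
\end{enumerate}

\appendix
\section{A perturbative Monge--Amp\`ere estimate}\label{app}

The proof below adapts the iteration of \cite{Caf,DF}. The matrix perturbation is controlled only through the gradient of the unknown, and the smallness threshold must be independent of $\Lambda$.

We use the classical Pogorelov--Calabi interior estimates in the following form, see \cite[Chapters~2 and~3]{Fig}. If $\Omega$ is open and convex with $B_{1/5}\subset\Omega\subset B_{1/3}$, there is a convex $U\in C^\infty(\Omega)\cap C(\bar\Omega)$ with $\det D^2U=1$ in $\Omega$ and $U=0$ on $\partial\Omega$. It satisfies $\|U\|_{C^0(\Omega)}+\|U\|_{C^5(B_{1/6})}\le C(n)$. Put $Q(x)=|x|^2/2$.

\begin{lemma}\label{lem:MA}
There are $\eta_*,\alpha\in(0,1)$, depending only on $n$, with the following property. Let $w\in C^2(B_1)$, and let $E$ be a field of symmetric matrices with $D^2w+E>0$. Put $b=\det(D^2w+E)$ and $\omega(x)=|x|+|Dw(x)-Dw(0)|$. Suppose that on $B_1$
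\[
|w-Q|\le\eta_*,\qquad\|E\|\le\eta_*\min\{1,\omega\},\qquad|b-1|\le\min\{\eta_*,\Lambda\omega\}.
\]
Then for every $s\in(0,1]$ there is a polynomial $P$ of degree at most two such that $|w-P|\le C(n,\Lambda)s^{2+\alpha}$ on $B_s$.
\end{lemma}

\begin{proof}
Constants $C$ and $C_1$ depend only on $n$.

\emph{One step.} Suppose that $|w-Q|\le\eta$ on $B_1$ and that $\|E\|,|b-1|\le\sigma$ on $B_{1/2}$, where $\eta,\sigma>0$ are below a small dimensional constant. Then $w+\sigma Q$ is convex on $B_{1/2}$, and
\[
\Omega=\{x\in B_{1/2}\mid w+\sigma Q<1/32\}
\]
lies between $B_{1/5}$ and $B_{1/3}$. Let $U$ be as above.

At an interior maximum of $w+\sigma Q-(1-2\sigma)U$ we would have $0<D^2w+E\le(1-2\sigma)D^2U$, and so $b\le1-2\sigma$. At an interior minimum of $w-\sigma Q-(1+2\sigma)U$ we would have $b\ge1+2\sigma$. Both are impossible. So these extrema lie on $\partial\Omega$, and
\[
|w-U-1/32|\le C\sigma\quad\text{in }\Omega .
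\]
The function $e=U+1/32-Q$ therefore satisfies $|e|\le\eta+C\sigma$. It solves $a^{ij}e_{ij}=0$ with $(a^{ij})=\int_0^1\operatorname{cof}(I+tD^2e)\,dt$. On $B_{1/6}$ these coefficients are uniformly elliptic and bounded in $C^3$. Schauder estimates give $\|e\|_{C^3(B_{1/8})}\le C(\eta+\sigma)$.

Let $N=D^2U(0)^{-1/2}$, and let $\ell$ be the affine Taylor polynomial of $U+1/32$ at $0$. Then $\det N=1$ and $\|N^{\pm1}\|\le1+C(\eta+\sigma)\le2$. For $r\le1/16$ put $w^+(x)=r^{-2}(w-\ell)(rNx)$. Taylor's formula gives $|w^+-Q|\le Cr^{-2}\sigma+Cr(\eta+\sigma)$ on $B_1$. Fix $r=r(n)\le1/16$ with $Cr\le1/2$. Then on $B_1$
\begin{equation}\label{eq:step}
|w^+-Q|\le\tfrac12\eta+C_1\sigma,\qquad D^2w^+\ge-4\sigma I\ge-I .
\end{equation}

\emph{Iteration.} Suppose that $j$ steps have been made. They produce $w_j(x)=r^{-2j}(w-\ell_j)(r^jN_jx)$, with $\ell_j$ affine, $\det N_j=1$ and $\|N_j^{\pm1}\|\le2^j$. This function satisfies the same kind of equation, with
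\[
E_j(x)=N_j^\top E(r^jN_jx)N_j,\qquad b_j(x)=b(r^jN_jx).
\]
The function $w_j+Q$ is convex and bounded by $2$ on $B_1$, also when $j=0$. Hence $|Dw_j|\le C$ on $B_{1/2}$, and there
\[
\omega(r^jN_jx)\le(2r)^j\big(|x|+|Dw_j(x)-Dw_j(0)|\big)\le C(2r)^j .
\]
It follows that $\|E_j\|\le C\eta_*(8r)^j\le C\eta_*2^{-j}$ and $|b_j-1|\le\min\{\eta_*,C\Lambda2^{-j}\}$ on $B_{1/2}$. By \eqref{eq:step} we may therefore take
\[
\sigma_j=C\min\{\eta_*,(1+\Lambda)2^{-j}\},\qquad\eta_0=\eta_*,\qquad\eta_{j+1}=\tfrac12\eta_j+C_1\sigma_j .
\]
All these numbers are at most $C\eta_*$. So if $\eta_*$ is small in terms of $n$ alone, the iteration never stops.

Moreover $\eta_j+\sigma_j\le C_\Lambda(3/4)^j$. Consequently $\|N_j^{\pm1}\|\le\prod_i(1+C(\eta_i+\sigma_i))\le C_\Lambda$. Undoing the scaling, $w$ is within $C_\Lambda r^{2j}(3/4)^j$ of a quadratic polynomial on the ball of radius $r^j/C_\Lambda$. The lemma follows, with $\alpha$ defined by $r^\alpha=3/4$.
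\end{proof}

\end{document}
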